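\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\title{A Counting Proof of the Tardos-Type Theorem for\\
Separable Convex Quadratic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\normalsize
Tardos showed that the number of arithmetic operations needed to solve a
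linear program is polynomial in the size of its constraint matrix alone.
Cui, Li, and Miao recently proved the same for separable convex quadratic
programs. We give a shorter and more elementary proof of their full
theorem, including the certificates and the bound on intermediate
encodings. Our only subroutines are Tardos's algorithm and Gaussian
elimination.

The algorithm alternates two steps. A Frank--Wolfe step over a suitable box
removes at least a $1/(4m^2)$ fraction of the optimality gap, where $m$ is
the number of variables. Wolfe's minor cycles then move to the minimizer of
a face. The gap of every such minimizer is, up to a factor depending only
on the matrix, a bounded integer combination of $O(m^3)$ fixed numbers.
Counting subset sums shows that these gaps cannot decrease geometrically
for long, so the algorithm arrives at an exact optimum.
\end{abstract}

\section{Introduction}
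Let $A\in\Z^{r\times m}$ have binary encoding length $\enc{A}$, and count
each rational addition, subtraction, multiplication, division, or
comparison as one basic operation. By a theorem of
Tardos~\cite{Tardos1986}, $\poly(r,m,\enc{A})$ basic operations suffice to
minimize a linear function over
\[
 P=\{x\in\R^m:Ax=b,\ x\ge0\},
\]
however long the rational costs and the vector $b\in\Q^r$ may be.

The subject of this paper is the quadratic problem
\begin{equation}\label{eq:problem}
 \min\{\Phi(x):x\in P\},\qquad
 \Phi(x)=\tfrac12x^{\top}Qx+c^{\top}x,\qquad Q=\operatorname{diag}(q),
\end{equation}
with $c\in\Q^m$ and $q\in\Q^m_{\ge0}$. We give a new proof of the following
result of Cui, Li, and Miao~\cite[Theorem~1.1]{CuiLiMiao2026}.

\begin{theorem}\label{thm:main}
There is an algorithm for~\eqref{eq:problem} that performs
$\poly(r,m,\enc{A})$ basic operations for all $b,c,q$. Its output is a
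Farkas certificate if $P$ is empty, a point of $P$ together with a direction
of unbounded descent if $\Phi$ is unbounded below on $P$, and an exact
optimal primal--dual pair otherwise. All numbers that it computes have
encoding length polynomial in that of $(A,b,c,q)$.
\end{theorem}

The algorithm is thus strongly polynomial for $\{0,\pm1\}$ matrices. This
case covers multicommodity flow with quadratic congestion
costs~\cite[Section~5]{CuiLiMiao2026}.

\paragraph{Comparison with the original proof.}
The only earlier proof we know is that of~\cite{CuiLiMiao2026}. Both proofs
use Tardos's algorithm, Gaussian elimination, and circuit decomposition.
The earlier one also builds a local solver from three further tools:
Frank--Tardos compression~\cite{FrankTardos1987}, which rests on lattice
basis reduction; a polynomial algorithm for convex quadratic
programming~\cite{Kozlov1980}; and two-sided continuous--integer
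proximity~\cite{HochbaumShanthikumar1990}. It applies this solver to a
sequence of relaxed problems, identifies tight coordinates through covering
and progress bounds, and recovers a solution of the original problem at the
end.

We need none of these three tools, and no relaxation, coordinate
identification, or primal recovery. All iterates lie in $P$, and the
analysis follows one number, the optimality gap. The price is a larger
polynomial number of LP calls; the algorithm of~\cite{CuiLiMiao2026} makes
only $O(m)$.

\paragraph{Organization.}
Section~\ref{sec:tools} collects standard facts about circuits and faces and
disposes of infeasible and unbounded instances. The descent step is the
subject of Section~\ref{sec:descent}. Section~\ref{sec:count} contains the
counting argument and the proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:discussion} closes with a question.

\subsection{Technical overview}
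Let $x^*$ be an optimum, and let $\gamma(x)=\Phi(x)-\Phi(x^*)$ be the gap.
We show that LP calls can decrease $\gamma$ geometrically, and that among
minimizers of faces a geometric decrease soon ends at zero.

\paragraph{Decreasing the gap.}
By separability, a step along a single circuit gains at least
$\gamma(x)/m$. Stretch this circuit to the boundary of $P$ and enclose it in
a tight box with sides roughly proportional to $1/\sqrt{q_e}$. Minimizing
the linearized objective over the feasible part of the box gives a direction
whose slope is at least as good and whose curvature is at most $4m$ times as
large. The circuit is unknown, but after stretching, its nonzero entries are
within a subdeterminant factor of some $x_i$. A short list of rational boxes
therefore contains a suitable one, and we try them all.

\paragraph{From decrease to termination.}
Suppose that $x$ minimizes $\Phi$ on the affine space obtained from $Ax=b$
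by setting some coordinates to zero. This space also contains a point
$x^*+v$, with gap at most $(m+1)^2\gamma(x)$, for which $v$ is a basic
solution of a system with matrix $A$. Cramer's rule expresses $v$ in the
coordinates of $x^*$ with coefficients that do not involve $b,c,q$. Hence
$\gamma(x)$ is comparable to $a^{\top}\omega$, where $\omega$ is a fixed
real vector and $a$ is a bounded integer vector. If $k$ such positive values
successively halve, their $2^k$ subset sums are distinct. The corresponding
sums of the vectors $a$ lie in a small box, and this bounds $k$.

\subsection{Related work}
Before~\cite{CuiLiMiao2026}, Granot and
Skorin-Kapov~\cite{GranotSkorin1990} had removed the dependence on $b$ and
$c$, though not on $Q$, for strictly convex objectives, and
V\'egh~\cite{Vegh2016} had settled the case of network flows. We keep two
devices from~\cite{CuiLiMiao2026}: the quadratic weights enter an LP only
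through its bounds and costs, and encodings stay short because each
iteration starts from data determined by an index set.

Linear minimization followed by a line search is the method of Frank and
Wolfe~\cite{FrankWolfe1956}. Garber and Hazan~\cite{GarberHazan2016} made it
converge linearly for strongly convex objectives on polytopes by localizing
the linear problem, at a rate that depends on conditioning. The fact that
one circuit captures a share of the gap of a separable convex function
underlies the algorithms of Weintraub~\cite{Weintraub1974} and of Hemmecke,
Onn, and Weismantel~\cite{HOW2011}. Our passage to a face minimizer is the
minor-cycle procedure of Wolfe~\cite{Wolfe1976}.

A lemma of Goemans, used in Radzik's analysis of Newton's
method~\cite{Radzik1998}, bounds the length of a geometrically decreasing
sequence of $\{0,\pm1\}$ combinations of fixed numbers; see
also~\cite{GGJ2017}. Lemma~\ref{lem:count} applies this principle with
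larger coefficients, and its proof is the Erd\H{o}s--Moser count for
distinct subset sums~\cite{Erdos1956}. For linear objectives, geometric
improvement has been turned into cost-independent bounds on circuit
augmentation by De~Loera, Kafer, and Sanit\`a~\cite{DKS2022} and by Dadush,
Koh, Natura, and V\'egh~\cite{DKNV2021}. What we add is
Lemma~\ref{lem:gap}, which makes the counting principle applicable to
quadratic objectives, and the list of boxes in Section~\ref{sec:descent}.
We do not use the recently announced strongly polynomial algorithms for
general linear programming~\cite{OpenAI2026,LiTangFang2026}.

\section{Basic tools and preprocessing}\label{sec:tools}
The algorithm calls two subroutines. In both, all computed numbers have
encoding length polynomial in that of the subroutine's input.
\begin{enumerate}[label=(\roman*)]
\item Tardos's algorithm~\cite{Tardos1986} takes an LP with an integer
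constraint matrix and rational costs, right-hand side, and variable bounds.
It decides feasibility and boundedness, and finds optimal primal and dual
solutions when they exist. Its number of basic operations is polynomial in
the dimensions and the encoding length of the matrix. For an LP in standard
form we may take the primal solution to be basic, that is, supported on
linearly independent columns. (Make its support minimal, with one
feasibility test per coordinate.)
\item Gaussian elimination solves a rational linear system with a number of
basic operations polynomial in its dimensions~\cite{Edmonds1967}.
\end{enumerate}
For an index set $S$, we write $\bar S$ for its complement, $A_S$ for the
corresponding columns of $A$, and $Q_S=\operatorname{diag}(q_S)$. No
assumption is made on the rank of $A$.

\subsection{Circuits}
Let $\kappa$ be the least positive integer such that
\[
 \Delta=2^\kappa\ge\prod_{i=1}^r\Bigl(1+\sum_{e=1}^m|A_{ie}|\Bigr).
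\]
Then $\kappa=O(\enc{A})$, repeated doubling finds $\Delta$, and all
subdeterminants of $A$ lie in $[-\Delta,\Delta]$.

The \emph{circuits} of a matrix are the support-minimal nonzero vectors in
its kernel; we do not normalize them. Write $h\sqsubseteq w$ if every $h_e$
lies between $0$ and $w_e$, inclusive. Clearly
\begin{equation}\label{eq:between}
 x,x'\in P,\quad Ah=0,\quad h\sqsubseteq x'-x
 \qquad\Longrightarrow\qquad x+h\in P.
\end{equation}
The next two lemmas are classical; for the first,
see~\cite{Rockafellar1969}.

\begin{lemma}[Circuit decomposition]\label{lem:decomp}
A vector $w$ in the kernel of a real matrix is a sum of at most $|\supp w|$
circuits $h\sqsubseteq w$.
\end{lemma}
\begin{proof}
Let $w\ne0$, and choose a nonzero kernel vector $h\sqsubseteq w$ of minimal
support. Suppose that a nonzero kernel vector $h'$ has
$\supp h'\subsetneq\supp h$. Scale it so that $|h'|\le|h|$ and
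$h'_e=h_e\ne0$ for some $e$. Then $(h-h')/2$ contradicts the choice of $h$.
So $h$ is a circuit. Scale $h$ up until it first agrees with $w$ in a
nonzero coordinate, and apply induction to $w-h\sqsubseteq w$.
\end{proof}

\begin{lemma}[Cramer's rule]\label{lem:cramer}
If the columns of $A_B$ are independent, there are an integer
$1\le D\le\Delta$ and an integer matrix $M$ with entries in
$[-\Delta,\Delta]$ such that $Dv=Mv_{\bar B}$ for all $v\in\ker A$. In
particular, every circuit $h$ of $A$ satisfies
\begin{equation}\label{eq:ratio}
 |h_e|\le\Delta|h_i|\qquad(e,i\in\supp h).
\end{equation}
\end{lemma}
\begin{proof}
Choose a nonsingular $|B|\times|B|$ submatrix of $A_B$, and let $D$ be the
absolute value of its determinant ($D=1$ if $B=\varnothing$). Solving the
corresponding rows of $Av=0$ expresses $Dv_B$ in terms of $v_{\bar B}$, with
coefficients that are subdeterminants of $A$ up to sign. The other rows of
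$M$ form $D$ times an identity matrix. For~\eqref{eq:ratio}, take
$B=\supp h\setminus\{i\}$.
\end{proof}

\subsection{Infeasibility and unboundedness}
Test whether $P$ is empty. If so, minimizing $b^{\top}\pi$ subject to
$A^{\top}\pi\ge0$ and $|\pi|\le\one$ gives a Farkas certificate. Otherwise
we have a point $x\in P$. Let $Z$ be the set of indices with $q_e=0$, put
$N=\bar Z$, and solve
\begin{equation}\label{eq:ray}
 \min\{c^{\top}v:Av=0,\ v_N=0,\ 0\le v\le\one\}.
\end{equation}
If the optimum $v$ has $c^{\top}v<0$, return $x$ and $v$: the points
$x+\alpha v$ with $\alpha\ge0$ are feasible and have cost
$\Phi(x)+\alpha c^{\top}v$. From now on, $P$ is nonempty
and~\eqref{eq:ray} has value zero.

\subsection{Face minimizers and attainment}
Put $H_S=\{z:Az=b,\ z_{\bar S}=0\}$. Call $S$ \emph{admissible} if $H_S$ is
nonempty and the columns of $A_{S\cap Z}$ are independent. Then every
nonzero $v\in\ker A$ supported in $S$ has $v_N\ne0$, and hence
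$v^{\top}Qv>0$. So $\Phi$ has a unique minimizer $z^S$ on the affine space
$H_S$. It is the $z$-part of any solution $(z,\pi)$ of
\begin{equation}\label{eq:system}
 Az=b,\qquad z_{\bar S}=0,\qquad Q_Sz_S+c_S=A_S^{\top}\pi.
\end{equation}
If $z^S\ge0$, we call it a \emph{face minimizer}.

\begin{lemma}[Minor cycles]\label{lem:face}
For every $y\in P$, one LP and at most $m+1$ linear systems and ratio tests
yield a face minimizer $x$ with $\Phi(x)\le\Phi(y)$.
\end{lemma}
\begin{proof}
Replace $y_Z$ by a basic optimal solution of
$\min\{c_Z^{\top}z:A_Zz=b-A_Ny_N,\ z\ge0\}$. This LP is feasible, and it is
bounded because~\eqref{eq:ray} has value zero. The cost does not increase,
and $S=\supp y$ is now admissible. If $z^S\ge0$, return $z^S$. Otherwise
replace $y$ by the last feasible point of the segment from $y$ to $z^S$. By
convexity the cost does not increase. The new support is a proper subset of
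$S$ and is again admissible. Repeat with this support in place of $S$.
\end{proof}

There are finitely many face minimizers, so by Lemma~\ref{lem:face} the best
of them is an optimum of~\eqref{eq:problem}. Fix an optimum $x^*$, to be
used only in the analysis, and define
\[
 \gamma(x)=\Phi(x)-\Phi(x^*)\qquad(x\in\R^m).
\]

\section{A descent step via box LPs}\label{sec:descent}
The following step contracts the gap at a rate that depends only on $m$.

\begin{proposition}[Descent step]\label{prop:descent}
Given a rational point $x\in P$, we can use $O(m^2\kappa)$ LPs and line
searches to find $y\in P$ with
\begin{equation}\label{eq:contract}
 \gamma(y)\le\Bigl(1-\frac1{4m^2}\Bigr)\gamma(x).
\end{equation}
The constraints of each LP are $Ad=0$ and bounds on the variables.
\end{proposition}

\paragraph{Lengths and boxes.}
Put $g=Qx+c$ and form the list of lengths
\[
 L=\{0\}\cup\bigl\{2^j\xi:\ \xi\in\{1,x_1,\ldots,x_m\},\
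 j\in\Z,\ |j|\le\kappa\bigr\}.
\]
A \emph{threshold} is any of the $O(m^2\kappa)$ numbers $q_e\ell^2$ with
$1\le e\le m$ and $\ell\in L$. A threshold $\theta$ determines a box with
half-sides
\[
 u_e(\theta)=\max\{\ell\in L:q_e\ell^2\le\theta\}.
\]

\paragraph{The step.}
For every threshold $\theta$ and each $\tau\in\{0,1\}$, find an optimum $d$
of
\begin{equation}\label{eq:boxLP}
 \min\{g^{\top}d:Ad=0,\ d\ge-\tau x,\ |d|\le u(\theta)\}.
\end{equation}
Its feasible set is bounded and contains $0$. Then minimize
$\Phi(x+\alpha d)$ over all $\alpha\ge0$ with $x+\alpha d\ge0$. This
quadratic in $\alpha$ is convex and bounded below on that interval, so
$O(m)$ basic operations find a minimizer. Let $y$ be the best of the
resulting points.

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Since $\Phi(y)\le\Phi(x)$, we may assume $\gamma(x)>0$. Write
\[
 G(d)=\Phi(x)-\Phi(x+d)=-g^{\top}d-\tfrac12d^{\top}Qd
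\]
for the gain of a step. By Lemma~\ref{lem:decomp}, $x^*-x$ is a sum of at
most $m$ circuits $h^i\sqsubseteq x^*-x$. They lie in a common orthant and
$Q$ is nonnegative and diagonal, so $(h^i)^{\top}Qh^j\ge0$. Hence
$\gamma(x)=G(x^*-x)\le\sum_iG(h^i)$. By~\eqref{eq:between}, one of these
circuits $h$ satisfies
\[
 x+h\in P,\qquad G(h)\ge\gamma(x)/m.
\]

We next rescale $h$. If it has a negative entry, put $\tau=1$ and let
$\lambda\ge1$ be maximal with $x+\lambda h\ge0$; then $\lambda h_i=-x_i<0$
for some $i$. If $h\ge0$, put $\tau=0$ and $\lambda=1/\norm{h}_\infty$. In
both cases $\lambda h\ge-\tau x$, and some nonzero entry of $\lambda h$ has
absolute value $\xi\in\{1,x_1,\ldots,x_m\}$. By~\eqref{eq:ratio}, all its
nonzero entries have absolute values in $[2^{-\kappa}\xi,2^\kappa\xi]$. Thus
for every $e$ there is $\ell_e\in L$ with
\[
 \lambda|h_e|\le\ell_e\le2\lambda|h_e|.
\]

Consider the threshold $\theta=\max_eq_e\ell_e^2$. We have
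$u_e(\theta)\ge\ell_e$ for all $e$, so $\lambda h$ is feasible
in~\eqref{eq:boxLP}. The optimum $d$ of this LP therefore satisfies
\[
 g^{\top}d\le\lambda g^{\top}h,\qquad
 d^{\top}Qd\le m\theta\le4m\lambda^2h^{\top}Qh.
\]
Take $\alpha=1/(4m\lambda)$. The point $x+\alpha d$ is feasible, because
$d\ge0$ when $\tau=0$, while $d\ge-x$ and $\alpha\le1$ when $\tau=1$.
Consequently
\[
 \Phi(x)-\Phi(y)\ge G(\alpha d)
 \ge-\frac{g^{\top}h}{4m}-\frac{h^{\top}Qh}{8m}
 =\frac{G(h)}{4m}\ge\frac{\gamma(x)}{4m^2}.\qedhere
\]
\end{proof}

\section{Gap counting and termination}\label{sec:count}
We show that the positive gaps of face minimizers occupy few orders of
magnitude, and deduce that repeated descent ends at an exact optimum. Put
\[
 g^*=Qx^*+c,\qquad n=m^2+m^3,\qquad K=(m+1)^2\Delta^2,
\]
and let $\omega\in\R^n$ list the numbers
\[
 g_e^*x_i^*\quad(1\le e,i\le m),\qquad
 \tfrac12q_ex_i^*x_j^*\quad(1\le e,i,j\le m).
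\]
Since $x^*$ is optimal,
\begin{equation}\label{eq:firstorder}
 (g^*)^{\top}(y-x^*)\ge0\qquad(y\in P).
\end{equation}

\subsection{Gaps of face minimizers}

\begin{lemma}[Integer approximation]\label{lem:gap}
For every face minimizer $x$ there is $a\in\Z^n$ with
$\norm{a}_\infty\le\Delta^2$ and
\begin{equation}\label{eq:approx}
 \gamma(x)\le a^{\top}\omega\le K\gamma(x).
\end{equation}
\end{lemma}
\begin{proof}
Let $x=z^S$ and $w=x-x^*$, so that $w_{\bar S}=-x^*_{\bar S}$. Append the
single column $A_{\bar S}w_{\bar S}$ to $A_S$. The vector $(w_S,1)$ lies in
the kernel of this matrix, and Lemma~\ref{lem:decomp} splits it into at most
$m+1$ circuits. One of them, $(h,\eta)\sqsubseteq(w_S,1)$, has
$1/(m+1)\le\eta\le1$. Define $v\in\R^m$ by
\[
 v_S=h/\eta,\qquad v_{\bar S}=w_{\bar S}.
\]
Then $Av=0$, $\eta v\sqsubseteq w$, and $x^*+v\in H_S$.

By~\eqref{eq:between}, the point $x-\eta v$ is feasible.
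Applying~\eqref{eq:firstorder} to this point and to $x$ gives
$\eta(g^*)^{\top}v\le(g^*)^{\top}w$ and $(g^*)^{\top}w\ge0$. Since $Q$ is
diagonal, we also have $\eta^2v^{\top}Qv\le w^{\top}Qw$. As $x$ minimizes
$\Phi$ on all of $H_S$, it follows that
\begin{equation}\label{eq:sandwich}
 \gamma(x)\le\gamma(x^*+v)=(g^*)^{\top}v+\tfrac12v^{\top}Qv
 \le\frac{(g^*)^{\top}w+\tfrac12w^{\top}Qw}{\eta^2}
 \le(m+1)^2\gamma(x).
\end{equation}

Because $(h,\eta)$ is a circuit with $\eta\ne0$, the columns of $A$ indexed
by $B=\supp h$ are independent. For $e\notin B$, the entry $v_e$ is either
$0$ or $-x_e^*$. Lemma~\ref{lem:cramer} therefore gives $Dv=Cx^*$, with an
integer $1\le D\le\Delta$ and a matrix $C\in\Z^{m\times m}$ whose entries
lie in $[-\Delta,\Delta]$. Substituting,
\[
 D^2\gamma(x^*+v)=\sum_{e,i}DC_{ei}\cdot g_e^*x_i^*
 +\sum_{e,i,j}C_{ei}C_{ej}\cdot\tfrac12q_ex_i^*x_j^*.
\]
The right-hand side is $a^{\top}\omega$ for an integer vector with
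$\norm{a}_\infty\le\Delta^2$, and~\eqref{eq:sandwich}
gives~\eqref{eq:approx}.
\end{proof}

\begin{lemma}[Counting bound]\label{lem:count}
Let $x^1,\ldots,x^k$ be face minimizers with positive gaps, and suppose that
$\gamma(x^{i+1})\le\gamma(x^i)/(2K)$ for all $i<k$. Then
$k\le2n\log_2(6n\Delta^2)$.
\end{lemma}
\begin{proof}
Take $a^1,\ldots,a^k$ from Lemma~\ref{lem:gap}. The numbers
$(a^i)^{\top}\omega$ are positive, and each is at most half of its
predecessor. Each thus exceeds the sum of all later ones, so their $2^k$
subset sums are distinct. Then the $2^k$ subset sums of the vectors $a^i$
are distinct as well. These are integer points of
$[-k\Delta^2,k\Delta^2]^n$, and hence $2^k\le(3k\Delta^2)^n$. Taking
logarithms,
\[
 k\le n\log_2(6n\Delta^2)+n\log_2\frac{k}{2n}
 \le n\log_2(6n\Delta^2)+\frac k2.\qedhere
\]
\end{proof}

\subsection{Iteration and certification}
After preprocessing, apply Lemma~\ref{lem:face} to the feasible point found
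there, and call the resulting face minimizer $x$. Then iterate:
\begin{enumerate}[label=\arabic*.]
\item Compute $y$ from $x$ by Proposition~\ref{prop:descent}. If
$\Phi(y)=\Phi(x)$, stop.
\item Replace $x$ by the face minimizer that Lemma~\ref{lem:face} produces
from $y$.
\end{enumerate}
By~\eqref{eq:contract}, the loop stops exactly when $x$ is optimal.
Moreover, any $p=\lceil4m^2\ln(2K)\rceil$ consecutive complete iterations
divide the gap by at least $2K$. Applying Lemma~\ref{lem:count} to every
$p$th nonoptimal iterate bounds the number of iterations by
\begin{equation}\label{eq:iterations}
 2pn\log_2(6n\Delta^2)+1=O\bigl(m^5\log^2(m\Delta)\bigr).
\end{equation}

\paragraph{The dual solution.}
Let $x$ be the final point and $g=Qx+c$. Being optimal
for~\eqref{eq:problem}, $x$ also solves the LP $\min\{g^{\top}z:z\in P\}$.
Compute an optimal dual solution $\pi$ of this LP. Dual feasibility and
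complementary slackness read
\[
 Qx+c-A^{\top}\pi\ge0,\qquad x^{\top}(Qx+c-A^{\top}\pi)=0.
\]
Together with $x\in P$, these are the KKT conditions of~\eqref{eq:problem}.
Return $(x,\pi)$.

\subsection{Complexity}
Apart from variable bounds, every LP above has a submatrix of $A$ or
$A^{\top}$ as its constraint matrix, and so costs $\poly(r,m,\enc{A})$ basic
operations. An iteration consists of $O(m^2\kappa)$ LPs and line searches
and $O(m)$ linear systems and ratio tests. Since
$\log_2\Delta=\kappa=O(\enc{A})$, the operation bound follows
from~\eqref{eq:iterations}.

It remains to bound encodings in terms of the length $\mathcal L$ of
$(A,b,c,q)$. Every iteration starts from a point $z^S$. The coefficients
of~\eqref{eq:system} are input data, so all points $z^S$ obey one bound
$\poly(\mathcal L)$, and no growth is carried from one iteration to the
next. Within an iteration, the lengths, thresholds, LP solutions, and line
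searches then have polynomial encodings, as does the LP in
Lemma~\ref{lem:face}.

That lemma goes on to update $y$ at most $m$ times. Write $y=Y/s$ and
$z^S=W/t$, with integer vectors $Y,W$ and positive integers $s,t$. If $e$ is
a coordinate that blocks the move from $y$ toward $z^S$, the new point is
\[
 \frac{y_ez^S-z^S_ey}{y_e-z^S_e}=\frac{Y_eW-W_eY}{tY_e-sW_e}.
\]
The numerator and denominator on the right are linear in $(Y,s)$, with
coefficients of length $\poly(\mathcal L)$. Each update thus lengthens
$(Y,s)$ by only an additive $\poly(\mathcal L)$. Finally, the LPs for
preprocessing and for the dual solution have data of polynomial length, and
both subroutines keep their internal numbers polynomially bounded.
Theorem~\ref{thm:main} follows.\qed

\section{Discussion}\label{sec:discussion}
The two main estimates each use separability once, in the inequalities
$(h^i)^{\top}Qh^j\ge0$ of Proposition~\ref{prop:descent} and
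$\eta^2v^{\top}Qv\le w^{\top}Qw$ of Lemma~\ref{lem:gap}. The entries of $A$
affect the number of LP calls only through the size of the list $L$ and the
coefficient bound in Lemma~\ref{lem:gap}. This number is
$O(m^7\log^3(m\Delta))$, and we have not tried to reduce it.

We do not know whether a number of LP calls and further operations
polynomial in the dimensions alone would suffice. A rational $LDL^{\top}$
factorization makes any convex quadratic objective separable at the cost of
additional variables and equations. Combined with the LP algorithms
announced in~\cite{OpenAI2026,LiTangFang2026}, such a reduction, if it kept
encodings polynomial, would therefore solve all convex quadratic programs in
strongly polynomial time.

\paragraph{AI methodology.}
This proof was found and written by Claude, an AI system, starting from the
text of~\cite{CuiLiMiao2026}. It has not been checked with a proof
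assistant.

\end{document}
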